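\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{fthm}{Theorem}[section]
\newtheorem{flemma}{Lemma}[section]
\newtheorem{fprop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{fdefi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{frmk}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The dHYM equation and a single continuity path]{The Deformed Hermitian--Yang--Mills Equation, a Single Continuity Path, and the Solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\omega)$ be a compact connected Kähler manifold of complex dimension $n\geq 2$. We give a short proof that the supercritical deformed Hermitian--Yang--Mills equation is solvable whenever it has a $C$-subsolution. This was conjectured by Collins--Jacob--Yau. It was proved by Pingali for $n=3$, and by Lin for $n=4$ and later for all $n$. Our proof uses one continuity path, which starts at the zero function and consists of equations of prescribed phase, together with a second order estimate that does not involve the gradient. Beyond the linear theory, the only analytic result we quote is the Evans--Krylov theorem.
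\end{abstract}
\maketitle

\section{Introduction}

The deformed Hermitian--Yang--Mills (dHYM) equation comes from mirror symmetry. It appears in the work of Mariño--Minasian--Moore--Strominger \cite{MMMS} on supersymmetric branes, and in the work of Leung--Yau--Zaslow \cite{LYZ} on the mirrors of special Lagrangian submanifolds. Jacob--Yau \cite{JY} began its study on compact Kähler manifolds.

Throughout, $(M,\omega)$ is a compact connected Kähler manifold of complex dimension $n\geq2$, and $[\chi_0]\in H^{1,1}(M;\R)$. The dHYM equation asks for a smooth form $X\in[\chi_0]$ whose eigenvalues $\lambda_1\geq\dots\geq\lambda_n$ with respect to $\omega$ satisfy
\begin{equation}\label{eq:dhym}
\sum_{j=1}^n\arctan\lambda_j=\hat\theta .
\end{equation}
We always assume that $\hat\theta$ is supercritical, that is, $(n-2)\pi/2<\hat\theta<n\pi/2$, and that it satisfies the necessary topological condition
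\begin{equation}\label{eq:top}
\operatorname{Im}\Bigl(e^{-\ii\hat\theta}\int_M(\omega+\ii\chi_0)^n\Bigr)=0 .
\end{equation}
With $\arccot$ taking values in $(0,\pi)$, put
\[
\theta=\frac{n\pi}{2}-\hat\theta\in(0,\pi),\qquad Q(X)=\sum_{j=1}^n\arccot\lambda_j,\qquad P(X)=\sum_{j=2}^n\arccot\lambda_j .
\]
Then \eqref{eq:dhym} reads $Q(X)=\theta$. A form $\chi\in[\chi_0]$ is a $C$-subsolution exactly when $P(\chi)<\theta$ on $M$; see Section~\ref{sec:sub}.

\begin{fthm}[Collins--Jacob--Yau \cite{CJY}]
If $[\chi_0]$ contains a $C$-subsolution $\chi$ which also satisfies $Q(\chi)<\pi$, then \eqref{eq:dhym} is solvable.
\end{fthm}

The condition $Q(\chi)<\pi$ is automatic when $\hat\theta\geq(n-2+2/n)\pi/2$. Collins--Jacob--Yau conjectured that it can be dropped in the rest of the supercritical range. Pingali \cite{Pingali} proved this for $n=3$, and Lin \cite{Lin4} proved it for $n=4$. Lin's proof deforms the coefficients of the polynomial form of the equation. It needs a Positivstellensatz, a convexity computation for the deformed level sets, inequalities between intersection numbers, and an earlier existence theorem at the far end of the path. Lin \cite{LinAll} later reached all dimensions through his theory of general inverse $\sigma_k$ equations; see also Fang--Ma \cite{FM}. The statement also follows from the much deeper numerical criterion of Chen \cite{Chen}.

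The closest earlier proof, and the shortest one we know, is due to Sun \cite[Proposition 4.1]{Sun}. He solves the twisted equation
\[
\operatorname{Re}(X+\ii\omega)^n-\cot\theta\,\operatorname{Im}(X+\ii\omega)^n=c_t\,\omega^n
\]
in the classes $[\chi+t\omega]$ and lets $t$ decrease to $0$. His path starts from Chen's existence theorem for this equation, which is itself proved by several continuity paths. The estimates along it rest on Chen's lengthy concavity lemma for the twisted operator \cite[Lemma 5.6]{Chen} and on the scheme of \cite{Sze,CJY}. That scheme consists of an Alexandroff--Bakelman--Pucci argument, a bound for $\partial\bar\partial u$ in terms of $\sup|\nabla u|^2$, and a blow-up argument with a Liouville theorem.

Our proof needs none of these ingredients. It rests on two observations. The first is that the second order estimate can be proved directly, as in Yau's work \cite{Yau}, from the test function $\log(\lambda_1+K)-Au$. The constant $K$ compensates for a negative smallest eigenvalue, and no gradient term is required. This gives a short proof of the estimate \cite[Theorem 1.1]{CJY}, in the following form.

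\begin{fthm}[A Priori Estimates]\label{thm:est}
Let $\chi$ be a smooth closed real $(1,1)$-form, $h$ a smooth function and $\epsilon>0$, with
\begin{equation}\label{eq:hyp}
P(\chi)+\epsilon\leq h\leq\pi-\epsilon\quad\text{on }M .
\end{equation}
If $u$ is smooth, $Q(\chi+\ddb u)=h$ and $\inf_Mu=0$, then $\|u\|_{C^{2,\alpha}}\leq C$. Here $\alpha\in(0,1)$ and $C$ depend only on $M$, $\omega$, $\epsilon$ and upper bounds for $\|\chi\|_{C^1}$ and $\|h\|_{C^2}$.
\end{fthm}

The second observation is that the equation need not be twisted. We keep the classes of $\chi_t=\chi+t\omega$ from Chen and Sun, but consider
\begin{equation}\label{eq:path}
Q(\chi_t+\ddb u)=\theta-c\,g_t .
\end{equation}
The unknowns are a function $u$ and a constant $c$, and $g_t$ is a smoothed positive part of $\theta-Q(\chi_t)$.

\begin{fthm}[Continuity Path]\label{thm:path}
Let $\chi\in[\chi_0]$ be a $C$-subsolution. There are constants $T,\epsilon>0$ and a smooth positive function $g_t(x)$ on $[0,T]\times M$ such that \eqref{eq:path} satisfies the following constraints.
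\begin{enumerate}
\item[(a)] \emph{Boundary constraint:} $(u,c)=(0,1)$ is a solution for $t=T$.
\item[(b)] \emph{Subsolution constraint:} every smooth solution with $c\geq0$ has $c\leq1$ and
\[
P(\chi_t)+\epsilon\leq\theta-c\,g_t\leq\pi-\epsilon .
\]
\item[(c)] \emph{Topological constraint:} for every smooth solution with $c\geq0$, we have $c=0$ if and only if $t=0$.
\end{enumerate}
\end{fthm}

Together these two theorems give the conjecture in every dimension.

\begin{fthm}[Solvability]\label{thm:main}
The class $[\chi_0]$ contains a smooth solution of the dHYM equation \eqref{eq:dhym} if and only if it contains a $C$-subsolution. The solution is unique.
\end{fthm}

\begin{frmk}
The case $n=4$, $\hat\theta\in(\pi,5\pi/4)$ is the solvability theorem of \cite[Theorem 1.4]{Lin4}, and the case $n=3$ contains \cite[Corollary 5.1]{Lin4}. The inequality between intersection numbers recorded in \cite[Theorem 1.4]{Lin4} serves to make the path of that paper admissible, and plays no role here.
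\end{frmk}

Several of our steps have precedents. The concavity of $\cot Q$ is known from Takahashi \cite{Tak} and Chen \cite{Chen}, following Yuan's convexity of the level sets \cite{Yuan}. The monotonicity in Lemma~\ref{lem:mono} is used by Sun \cite{Sun}. Cutting off the phase, and controlling an unknown constant by the maximum principle, come from the two-step continuity method of \cite[Section 7]{CJY}, where the idea is credited to Sun. Lemma~\ref{lem:sub} is a form of the subsolution inequality of Guan \cite{Guan} and Székelyhidi \cite{Sze}. Lemma~\ref{lem:jacobi} is a complex relative of the Jacobi inequality of Wang--Yuan \cite{WY}, and a shift under the logarithm is used for the real $\sigma_2$ equation by Shankar--Yuan \cite{SY}. Deducing the $C^0$ estimate from the $C^2$ estimate is an idea of Weinkove \cite{Wei}.

Section~\ref{sec:pre} collects the algebra. Section~\ref{sec:path} constructs the path and proves Theorem~\ref{thm:path}. Section~\ref{sec:est} proves Theorem~\ref{thm:est}, and Section~\ref{sec:exist} proves Theorem~\ref{thm:main}.

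\section{Preliminaries}\label{sec:pre}

\subsection{Basic Formulas}

We also write $Q$ for the sum of the arccotangents of the entries of a real vector, or of the eigenvalues of a Hermitian matrix, of any size. For a Hermitian matrix $H$, the number $Q(H)$ is a continuous branch of $\arg\det(H+\ii I)$. So $Q$ is smooth, and its derivative at $\diag(\lambda)$ in the direction $B$ is
\[
-\sum_j a_jB_{jj},\qquad\text{where}\quad a_j=\frac1{1+\lambda_j^2}.
\]
In particular, $Q$ is decreasing in $H$.

Let $X$ be a smooth real $(1,1)$-form and $p\in M$. We compute in holomorphic coordinates with
\begin{equation}\label{eq:coord}
\omega_{j\bar k}(p)=\delta_{jk},\qquad\omega_{j\bar k,l}(p)=0,\qquad X_{j\bar k}(p)=\lambda_j\delta_{jk},\qquad\lambda_1\geq\dots\geq\lambda_n .
\end{equation}
Indices after a comma, and indices on functions, denote partial derivatives. The numbers $\omega_{j\bar k,l\bar m}(p)$ are bounded in terms of the curvature of $\omega$. The linearization of $v\mapsto Q(X+\ddb v)$ at $v=0$ is $-L$, where $L$ is the elliptic operator given at $p$ by $Lv=\sum_ja_jv_{j\bar j}$.

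\begin{flemma}\label{lem:diff}
If $h=Q(X)$, then at $p$ we have $h_1=-\sum_ja_jX_{j\bar j,1}$ and
\[
h_{1\bar1}=\sum_ja_j\bigl(\lambda_j\omega_{j\bar j,1\bar1}-X_{j\bar j,1\bar1}\bigr)+\sum_{j,k}a_ja_k(\lambda_j+\lambda_k)|X_{j\bar k,1}|^2 .
\]
\end{flemma}

\begin{proof}
The first identity follows from the formula for the derivative of $Q$. Near $p$ we have $h=\operatorname{Im}\log\det Z$, where $Z=(X_{j\bar k}+\ii\,\omega_{j\bar k})$. At $p$,
\[
\partial_1\partial_{\bar1}\log\det Z=\sum_j\frac{X_{j\bar j,1\bar1}+\ii\,\omega_{j\bar j,1\bar1}}{\lambda_j+\ii}-\sum_{j,k}\frac{|X_{j\bar k,1}|^2}{(\lambda_j+\ii)(\lambda_k+\ii)} .
\]
Since $\partial_1\partial_{\bar1}$ is a real operator, the second identity is the imaginary part of this one.
\end{proof}

\subsection{Concavity}

For real $x$ and $y$,
\begin{equation}\label{eq:pair}
\arccot x+\arccot y<\pi\quad\Longleftrightarrow\quad x+y>0 .
\end{equation}

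\begin{flemma}\label{lem:conc}
For every $m\geq 1$, the set $\{Q<\pi\}$ is convex and $\cot Q$ is concave on it, both in $\R^m$ and in the space of Hermitian $m\times m$ matrices. Moreover, if $\lambda\in\R^m$, $Q(\lambda)<\pi$ and $\eta\in\mathbb C^m$, then
\begin{equation}\label{eq:cs}
\sum_j\lambda_j|\eta_j|^2\geq\cot Q(\lambda)\,\Bigl|\sum_j\eta_j\Bigr|^2 .
\end{equation}
\end{flemma}

\begin{proof}
For vectors we use induction on $m$. When $m=1$, $\cot Q$ is the identity map of $\R$. When $m>1$, write $\lambda=(\lambda',y)$. By \eqref{eq:pair}, $Q(\lambda)<\pi$ if and only if $Q(\lambda')<\pi$ and $x+y>0$, where $x=\cot Q(\lambda')$. Since $x$ is concave in $\lambda'$, these conditions define a convex set. On this set,
\[
\cot Q(\lambda)=\frac{xy-1}{x+y}=y-\frac{1+y^2}{x+y}.
\]
The right side is concave on $\{x+y>0\}$ and increasing in $x$, so $\cot Q$ is concave.

For matrices, let $\phi$ be the symmetric concave function on $\R^m$ which equals $\cot Q$ on $\{Q<\pi\}$ and $-\infty$ elsewhere. The diagonal of a Hermitian matrix $H$ is a convex combination of permutations of its eigenvalue vector $\lambda(H)$. Hence $\phi(\lambda(H))=\min_U\phi(\diag(U^*HU))$, where $U$ runs over the unitary group. This is a minimum of concave functions of $H$, so it is concave.

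It suffices to prove \eqref{eq:cs} for real $\eta$. In the direction $\bigl((1+\lambda_j^2)\eta_j\bigr)_j$ we have $Q'=-\sum_j\eta_j$ and $Q''=2\sum_j\lambda_j\eta_j^2$. The inequality $(\cot Q)''\leq0$ says that $Q''\geq2\cot Q\,(Q')^2$, which is \eqref{eq:cs}.
\end{proof}

\subsection{$C$-Subsolutions}\label{sec:sub}

\begin{fdefi}[Székelyhidi \cite{Sze}]
A smooth form $\chi\in[\chi_0]$ with eigenvalues $\mu_j$ is a \emph{$C$-subsolution} of \eqref{eq:dhym} if, at every point, the set $\{\lambda\in\R^n: Q(\lambda)=\theta,\ \lambda_j>\mu_j\text{ for all }j\}$ is bounded.
\end{fdefi}

This is equivalent to $P(\chi)<\theta$ on $M$ \cite[Lemma 3.3]{CJY}. Indeed, every $\lambda$ in the set has $\arccot\lambda_j>\theta-P(\chi)$ for all $j$, so the set is bounded if $P(\chi)<\theta$. If $P(\chi)\geq\theta$, then any large $\lambda_1$ can be completed to a point of the set by increasing $\mu_2,\dots,\mu_n$.

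For $J\subset\{1,\dots,n\}$ and $\lambda\in\R^n$, write $\lambda_J=(\lambda_j)_{j\in J}$ and put
\begin{equation}\label{eq:pJ}
p_J(\lambda)=\operatorname{Im}\Bigl(e^{\ii\theta}\prod_{j\in J}(\lambda_j-\ii)\Bigr)=\sin\bigl(\theta-Q(\lambda_J)\bigr)\prod_{j\in J}\sqrt{1+\lambda_j^2}.
\end{equation}
If $P(\lambda)<\theta$, then $p_J(\lambda)>0$ for every proper subset $J$.

\begin{frmk}
The converse holds by induction on $|J|$, because $Q(\lambda_{J\setminus\{j\}})<\theta$ forces $|\theta-Q(\lambda_J)|<\pi$. In the variables $x_j=\lambda_j-\cot\theta$, the polynomials $p_J/\sin\theta$ with $|J|=1,2,3$ are, up to relabeling,
\[
x_1,\qquad x_1x_2-\csc^2\theta,\qquad x_1x_2x_3-\csc^2\theta\,(x_1+x_2+x_3+2\cot\theta).
\]
So for $n=3,4$ the condition $P<\theta$ is exactly the cone condition of \cite[Lemmas 3.1 and 3.4]{Lin4} for the dHYM equation.
\end{frmk}

\section{Constraints on the Continuity Path}\label{sec:path}

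In this section $\chi\in[\chi_0]$ is a $C$-subsolution and $\chi_t=\chi+t\omega$. For $t\geq0$ we have $P(\chi_t)\leq P(\chi)<\theta$. Define
\[
I(t)=\operatorname{Im}\Bigl(e^{-\ii\hat\theta}\int_M(\omega+\ii\chi_t)^n\Bigr).
\]
This number depends only on the class of $\chi_t$. Since $1+\ii\lambda_j=\ii(\lambda_j-\ii)$, for every $X\in[\chi_t]$ with eigenvalues $\lambda$ we have
\begin{equation}\label{eq:I}
I(t)=\int_Mp_{\{1,\dots,n\}}(\lambda)\,\omega^n=\int_M\sin\bigl(\theta-Q(X)\bigr)\prod_j\sqrt{1+\lambda_j^2}\;\omega^n .
\end{equation}

\begin{flemma}\label{lem:mono}
We have $I(0)=0$, and $I(t)>0$ for $t>0$.
\end{flemma}

\begin{proof}
The first claim is \eqref{eq:top}. Take $X=\chi_t$ in \eqref{eq:I}. Each eigenvalue has $t$-derivative $1$, so by \eqref{eq:pJ},
\[
I'(t)=\int_M\sum_{|J|=n-1}p_J(\lambda)\,\omega^n .
\]
This is positive for $t\geq0$, because $P(\chi_t)<\theta$.
\end{proof}

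\begin{proof}[Proof of Theorem~\ref{thm:path}]
Choose $\delta\in(0,\theta)$ with $P(\chi)<\theta-\delta$ on $M$. Then choose $T>0$ with $Q(\chi_T)\leq\theta-\delta$ on $M$. Let $\rho\colon\R\to(0,\infty)$ be a smooth function with
\[
s\leq\rho(s)\leq\max\{s,\delta\},
\]
for example a mollification of $\max\{s,\delta/2\}$ by an even kernel of small support. Set
\[
g_t=\rho\bigl(\theta-Q(\chi_t)\bigr)>0 .
\]
By construction,
\begin{equation}\label{eq:g}
P(\chi_t)<\min\{Q(\chi_t),\theta-\delta\}\leq\theta-g_t\leq Q(\chi_t).
\end{equation}
Since $[0,T]\times M$ is compact, there is $\epsilon\in(0,\pi-\theta)$ with $P(\chi_t)+\epsilon\leq\theta-g_t$ on it.

(a) At $t=T$ the last two inequalities in \eqref{eq:g} are equalities. So $(0,1)$ is a solution.

(b) At a maximum point of $u$ we have $\ddb u\leq0$, and therefore
\[
\theta-c\,g_t=Q(\chi_t+\ddb u)\geq Q(\chi_t)\geq\theta-g_t .
\]
Hence $c\leq1$. It follows that $P(\chi_t)+\epsilon\leq\theta-g_t\leq\theta-c\,g_t\leq\theta\leq\pi-\epsilon$ on all of $M$.

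(c) Put $X=\chi_t+\ddb u$. The function $\theta-Q(X)=c\,g_t$ takes values in $[0,\pi)$, because $c\geq0$ and $Q>0$. So \eqref{eq:I} gives $I(t)=0$ if $c=0$, and $I(t)>0$ if $c>0$. Now apply Lemma~\ref{lem:mono}.
\end{proof}

\section{A Priori Estimates}\label{sec:est}

In this section $\chi$, $h$, $\epsilon$ and $u$ are as in Theorem~\ref{thm:est}, and $X=\chi+\ddb u$. The letters $A$, $C$, $N$, $\kappa$ denote positive constants which depend only on the data listed in that theorem, and $C$ may change from line to line.

Note that \eqref{eq:hyp} forces $\epsilon<\pi/2$. Put $K=1+\cot\epsilon>1$. From $Q(X)\leq\pi-\epsilon$ and \eqref{eq:pair}, the eigenvalues of $X$ satisfy
\begin{equation}\label{eq:eig}
\lambda_j\geq1-K\quad\text{for all }j,\qquad\lambda_j+\lambda_k>0\quad\text{for }j\neq k .
\end{equation}
We take $N\geq K^2$ so large that $\arccot(N/2)\leq\epsilon/2$, and we enlarge it once more in Lemma~\ref{lem:sub}.

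\subsection{The $C^2$ Estimate}

Fix $p\in M$ and use the coordinates \eqref{eq:coord}.

\begin{flemma}\label{lem:sub}
If $N$ is large enough and $\lambda_1(p)\geq N$, then $-Lu\geq\kappa$ at $p$.
\end{flemma}

\begin{proof}
Let $\chi'$ and $X'$ be the matrices of $\chi$ and $X$ at $p$ with the first row and column deleted. By Cauchy's interlacing theorem, $Q(\chi')\leq P(\chi)$. Also $Q(X')=h-\arccot\lambda_1\geq h-\epsilon/2$. So \eqref{eq:hyp} gives
\[
Q(\chi')+\frac\epsilon2\leq Q(X')\leq\pi-\epsilon .
\]
Since $\cot'\leq-1$ on $(0,\pi)$, and $\cot Q$ is concave by Lemma~\ref{lem:conc},
\[
\frac\epsilon2\leq\cot Q(\chi')-\cot Q(X')\leq\frac{1}{\sin^2Q(X')}\sum_{j\geq2}a_j(\chi_{j\bar j}-\lambda_j).
\]
Thus the last sum is at least $2\kappa$, where $\kappa=(\epsilon/4)\sin^2(\epsilon/2)$. The remaining term of $-Lu=\sum_ja_j(\chi_{j\bar j}-\lambda_j)$ is $a_1(\chi_{1\bar1}-\lambda_1)\geq-C/\lambda_1$. It is at least $-\kappa$ when $N$ is large.
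\end{proof}

Near $p$, consider the smooth function $w=X_{1\bar1}/\omega_{1\bar1}$. It satisfies $1-K\leq w\leq\lambda_1$, and $w(p)=\lambda_1(p)$.

\begin{flemma}\label{lem:jacobi}
If $\lambda_1(p)\geq N$, then $L\log(w+K)\geq-C$ at $p$.
\end{flemma}

\begin{proof}
Since $X$ is closed, at $p$ we have
\[
w_j=X_{1\bar1,j}=X_{j\bar1,1},\qquad w_{j\bar j}=X_{j\bar j,1\bar1}-\lambda_1\omega_{1\bar1,j\bar j}.
\]
Using Lemma~\ref{lem:diff} and the bounds $a_j\leq1$, $a_j|\lambda_j|\leq1$, we get
\begin{equation}\label{eq:Lw}
Lw\geq-C\lambda_1+\sum_{j,k}a_ja_k(\lambda_j+\lambda_k)|X_{j\bar k,1}|^2 .
\end{equation}
By \eqref{eq:eig}, the terms with $j\neq k$ are nonnegative. Among them we keep only those with $k=1$, whose sum is
\[
\sum_{j\geq2}a_1(\lambda_1+\lambda_j)\,a_j|w_j|^2 .
\]

For the terms with $j=k$, put $\eta_j=a_jX_{j\bar j,1}$. Then $\eta_1=a_1w_1$, and $\sum_j\eta_j=-h_1$ by Lemma~\ref{lem:diff}. The vector $\tilde\lambda=(\lambda_1/2,\lambda_2,\dots,\lambda_n)$ has $Q(\tilde\lambda)\leq h+\epsilon/2\leq\pi-\epsilon/2$. Applying \eqref{eq:cs} to $\tilde\lambda$, we find that these terms add up to
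\[
2\sum_j\lambda_j|\eta_j|^2=\lambda_1|\eta_1|^2+2\sum_j\tilde\lambda_j|\eta_j|^2\geq a_1\lambda_1\,a_1|w_1|^2-2\cot(\epsilon/2)\,|h_1|^2 .
\]

Both $\lambda_1$ and $\lambda_1+\lambda_j$ are at least $\lambda_1+1-K$. Since $\lambda_1\geq K^2$, we also have
\[
(\lambda_1+1-K)(\lambda_1+K)=\lambda_1^2+\lambda_1+K-K^2\geq1+\lambda_1^2=1/a_1 .
\]
So \eqref{eq:Lw} gives
\[
Lw\geq-C\lambda_1+\frac1{\lambda_1+K}\sum_ja_j|w_j|^2 ,
\]
and therefore
\[
L\log(w+K)=\frac{Lw}{\lambda_1+K}-\frac{\sum_ja_j|w_j|^2}{(\lambda_1+K)^2}\geq-C .\qedhere
\]
\end{proof}

\begin{fprop}\label{prop:C2}
We have $\lambda_1\leq Ce^{Au}$ on $M$.
\end{fprop}

\begin{proof}
Take $A=(C+1)/\kappa$, with $\kappa$ and $C$ from the last two lemmas. Let $p$ be a maximum point of the continuous function $U=\log(\lambda_1+K)-Au$. The smooth function $\log(w+K)-Au$ is at most $U$ near $p$ and equals $U$ at $p$, so it has a local maximum at $p$. If $\lambda_1(p)\geq N$, then at $p$
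\[
0\geq L\bigl(\log(w+K)-Au\bigr)\geq-C+A\kappa=1,
\]
which is impossible. So $\lambda_1(p)<N$. Since $u\geq0$, we conclude that $U\leq\log(N+K)$ on $M$.
\end{proof}

\subsection{The $C^0$ Estimate}

\begin{fprop}\label{prop:C0}
We have $S:=\sup_Mu\leq C$.
\end{fprop}

\begin{proof}
Write $\Delta v=\tr_\omega\ddb v$. By \eqref{eq:eig} and Proposition~\ref{prop:C2}, $-C\leq\Delta u\leq Ce^{Au}$. Also $\Delta e^{-Au}\geq-Ae^{-Au}\Delta u$. So there is a uniform $C_0>0$ such that both $v=u-S$ and $v=e^{-Au}$ satisfy $\Delta v\geq-C_0$.

Let $G(x,y)$ be the heat kernel of $\Delta$ at time $\tau=1/(2C_0)$, with respect to the measure $\omega^n$. Since $M$ is compact and connected, $b^{-1}\leq G\leq b$ for a uniform constant $b$. Integrating $\partial_se^{s\Delta}v=e^{s\Delta}\Delta v\geq-C_0$ over $0\leq s\leq\tau$ gives
\[
v(x)\leq\frac12+\int_MG(x,\cdot)\,v\,\omega^n .
\]
We apply this to $u-S$ at a maximum point of $u$, and to $e^{-Au}$ at a minimum point of $u$, where $u=0$. This gives
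\[
\int_M(S-u)\,\omega^n\leq\frac b2,\qquad\int_Me^{-Au}\omega^n\geq\frac1{2b}.
\]
Finally, $Se^{-Au}=(S-u)e^{-Au}+ue^{-Au}\leq(S-u)+1/A$. Integrating, we obtain $S/(2b)\leq b/2+A^{-1}\int_M\omega^n$.
\end{proof}

\subsection{Higher Order Estimates}

We use the Evans--Krylov theorem in the following standard complex form. It is a special case of the local result \cite[Theorem 1.2]{TWWY}.

\begin{fthm}[Evans--Krylov]\label{thm:EK}
Let $\mathcal E$ be a compact convex set of Hermitian $n\times n$ matrices, invariant under unitary conjugation. Let $F$ be a smooth unitarily invariant function near $\mathcal E$, which is concave on $\mathcal E$ and has positive definite derivative there. Suppose that $u$ is smooth, and that the matrix $H$ of $\chi+\ddb u$ in $\omega$-unitary frames satisfies $H\in\mathcal E$ and $F(H)=\psi$ on $M$. Then $\|u\|_{C^{2,\alpha}}\leq C$, where $\alpha\in(0,1)$ and $C$ depend only on $M$, $\omega$, $\mathcal E$, $F$ and upper bounds for $\|u\|_{C^0}$, $\|\chi\|_{C^1}$ and $\|\psi\|_{C^1}$.
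\end{fthm}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
By Propositions~\ref{prop:C2} and~\ref{prop:C0}, $0\leq u\leq C$ and $\lambda_1\leq C$. The set $\mathcal E=\{H:Q(H)\leq\pi-\epsilon,\ H\leq CI\}$ is compact by \eqref{eq:eig} and convex by Lemma~\ref{lem:conc}. On this set, $F=\cot Q$ is concave and has positive definite derivative. Since $\epsilon\leq h\leq\pi-\epsilon$, the function $\psi=\cot h$ is bounded in $C^1$. So Theorem~\ref{thm:EK} applies.
\end{proof}

As usual, differentiating the equation and applying the Schauder estimates shows that $C^{2,\alpha}$ solutions with smooth data are smooth. It also bounds every higher norm of $u$ in terms of $\epsilon$ and higher norms of $\chi$ and $h$.

\section{Existence Results}\label{sec:exist}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A solution is a $C$-subsolution, because $P<Q$. If $X$ and $X+\ddb v$ are both solutions, integrating the linearization along the segment between them shows that $v$ satisfies a linear elliptic equation without zeroth order term. So $v$ is constant by the strong maximum principle.

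Now let $\chi\in[\chi_0]$ be a $C$-subsolution, and take $T$, $\epsilon$ and $g_t$ from Theorem~\ref{thm:path}. Let $\mathcal T$ be the set of $t\in[0,T]$ for which \eqref{eq:path} has a smooth solution $(u,c)$ with $c\geq0$. By constraint (a), $T\in\mathcal T$.

The set $\mathcal T$ is closed. Indeed, by constraint (b), every such solution has $c\in[0,1]$, and $\chi_t$ and $h=\theta-c\,g_t$ satisfy \eqref{eq:hyp} with a fixed $\epsilon$. The forms $\chi_t$ and the functions $h$ are uniformly bounded in every $C^k$ norm. So Theorem~\ref{thm:est} bounds $u-\inf_M u$ in $C^{2,\alpha}$, uniformly in $t$. By the Arzelà--Ascoli theorem and elliptic regularity, solutions for $t_i\to t$ subconverge to a smooth solution for $t$, with $c\geq0$.

Let $t_0=\min\mathcal T$, with solution $(u,c)$, and suppose that $t_0>0$. Then $c>0$ by constraint (c). The linearization of \eqref{eq:path} in $(u,c)$ is
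\[
\Bigl\{v\in C^{2,\alpha}(M):\int_Mv\,\omega^n=0\Bigr\}\times\R\longrightarrow C^\alpha(M),\qquad(v,b)\longmapsto-Lv+b\,g_{t_0}.
\]
This map is Fredholm of index zero. If $Lv=b\,g_{t_0}$, then evaluating at a maximum point and at a minimum point of $v$ gives $b=0$, because $g_{t_0}>0$. Then $v=0$ by the strong maximum principle. So the map is an isomorphism. By the implicit function theorem and elliptic regularity, \eqref{eq:path} has smooth solutions with $c>0$ for all $t$ slightly smaller than $t_0$. This contradicts the choice of $t_0$.

Hence $t_0=0$, and constraint (c) gives $c=0$. That is, $Q(\chi+\ddb u)=\theta$, so $\chi+\ddb u\in[\chi_0]$ solves \eqref{eq:dhym}.
\end{proof}

\end{document}
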